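\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Asymmetric uniqueness sets:\\ sharp rates and all exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much bilateral Fourier summability a compact set must allow once it supports a measure with a given unilateral decay. For $1<q<2$, a uniqueness set for $\ell^q$ can carry the unilateral decay $e^{-n^\alpha}$ exactly when $\alpha\le 1-q/2$. For super-polynomial decay, the critical Orlicz function is $t^2\log(1/t)$. We also show that asymmetry persists for $q>2$, so that the unilateral and bilateral $\ell^q$ uniqueness problems for measures agree only when $q=2$.
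\end{abstract}

\section{Introduction}
\subsection{Unilateral decay against bilateral summability}

Let $\T=\mathbb R/\Z$, with Lebesgue measure $m$, and let $M(E)$ be the space of complex measures supported on a compact set $E\subset\T$. We call $E$ a \emph{uniqueness set for $\ell^q$} if $\wh\mu\notin\ell^q(\Z)$ for every nontrivial $\mu\in M(E)$. Limani and Persson \cite[Theorem 1.1]{LP} constructed sets of almost full measure which are uniqueness sets for all $\ell^q$, $q<2$, and yet support a bounded $f\ne0$ with $\wh f(n)=O(n^{-M})$, $n\to+\infty$, for all $M$. Our aim is to find how far each half of this statement can be pushed, given the other.

A \emph{rate of order} $\gamma\in(0,1)$ is a continuous, non-decreasing, unbounded function $k:[1,\infty)\to[1,\infty)$ such that $k(x)/x^\gamma$ is non-increasing. Examples are tacitly modified on a bounded interval. We say that $\mu$ has \emph{unilateral decay $k$} if
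\begin{equation}\label{decay}
\sum_{n\ge1}|\wh\mu(n)|^2e^{Mk(n)}<\infty
\end{equation}
for every $M>0$. For $k=\log$ this is the decay considered in \cite{LP}. Our negative results only require \eqref{decay} for one $M>0$. The bilateral weight attached to $k$ is
\[
W(N)=\inf_{x\ge1}k(x)\Bigl(1+\frac{Nk(x)}{x}\Bigr).
\]
If $\gamma\le1/2$, then $W(x/k(x))\asymp k(x)$. Thus $k=\log$ gives $W(N)\asymp\log(N+1)$, and $k(x)=x^\alpha$ with $\alpha\le 1/2$ gives $W(N)\asymp N^{\alpha/(1-\alpha)}$. We measure bilateral size by the sum of the $N$ largest coefficients,
\[
S_N(\mu)=\sup_{\Lambda\subset\Z,\ \#\Lambda=N}\ \sum_{n\in\Lambda}|\wh\mu(n)|.
\]

\begin{thm}\label{main}
Let $k$ be a rate of order $\gamma<1/2$, and let $a_1\ge a_2\ge\dots>0$. If
\begin{equation}\label{crit}
\sum_{n\ge1}a_n^2\,W(n)<\infty,
\end{equation}
then there are compact sets $E\subset\T$, with $m(E)$ as close to $1$ as we wish, such that:
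\begin{enumerate}
\item[(i)] every nontrivial $\mu\in M(E)$ satisfies
\[
\lim_{N\to\infty}\frac{S_N(\mu)}{a_1+\dots+a_N}=\infty;
\]
\item[(ii)] $E$ supports a nontrivial $f\in L^\infty(\T)$ with unilateral decay $k$.
\end{enumerate}
If \eqref{crit} fails, then no compact set with property (i) supports a nontrivial measure with unilateral decay $k$.
\end{thm}

With the unilateral decay of \cite{LP}, the powers $t^q$ can therefore be replaced by much smaller functions.

\begin{cor}\label{orlicz}
Let $\Psi$ be convex and strictly increasing on $[0,\infty)$, with $\Psi(0)=0$. There is a compact set which supports a nontrivial measure with super-polynomial unilateral decay, but none with $\sum_{n\in\Z}\Psi(|\wh\mu(n)|)<\infty$, if and only if
\[
\limsup_{t\to0}\frac{\Psi(t)}{t^2\log(1/t)}=\infty.
\]
\end{cor}

In the scale $\ell^q$ we can treat rates of every order.

\begin{thm}\label{lq}
Let $1<q<2$ and let $k$ be a rate of any order $\gamma<1$. There is a uniqueness set for $\ell^q$ which supports a nontrivial measure with unilateral decay $k$ if and only if
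\begin{equation}\label{series}
\sum_{n\ge1}k(n)^{-2/(2-q)}=\infty.
\end{equation}
The set may be taken of measure arbitrarily close to $1$, and the measure with bounded density. If \eqref{series} holds for all $q\in(1,2)$, then one set serves for all $q<2$.
\end{thm}

In particular, the bound $|\wh f(n)|\le e^{-n^\alpha}$, $n\geq1$, can hold for some $f\ne0$ on a uniqueness set for $\ell^q$ precisely when $\alpha\le1-q/2$. Moreover, the theorem of \cite{LP} remains true with $n^{-M}$ replaced by $\exp(-n^{1/\log\log n})$, and becomes false with $\exp(-n^\alpha)$ for any $\alpha>0$.

\subsection{Background}

Uniqueness sets of positive measure for $\ell^q$, $q<2$, go back to Newman \cite{Ne} and Katznelson \cite{Kat}. Khrushchev \cite{Kh} described the sets which carry rapid unilateral decay in terms of Beurling--Carleson entropy. His theory was extended to general gauges by Bergqvist and Malman \cite{BM} and by Malman \cite{M2}. Malman also proved that the unilateral decay $e^{-c\sqrt n}$ forces the support to contain an arc \cite{M1}, and that this rate is critical \cite{M2}. This is the counterpart of Theorem~\ref{lq} for $q\le1$.

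After \cite{LP}, the result closest to Theorem~\ref{main} is due to Bergqvist, Limani and Malman \cite[Theorem 2.6 and Proposition 5.5]{BLM}. For a non-decreasing weight $\Omega$, they show that super-polynomial unilateral decay is compatible with uniqueness for the weighted space $\ell^2(\Omega)$ exactly when $\Omega(n)/\log n$ is unbounded. The critical role of the weight $\log n$ is thus their discovery. Their theorem does not give uniqueness for $\ell^q$ or for Orlicz classes, since these are contained in no such $\ell^2(\Omega)$. The case $k=\log$ of Theorem~\ref{main} implies the existence statements of both papers; see Section~\ref{conseq}.

\subsection{Asymmetry beyond $\ell^2$}

If $\mu\ne0$ and $\sum_{n>0}|\wh\mu(n)|^2<\infty$, then $\mu$ is absolutely continuous by the F. and M. Riesz theorem, so its support is not a uniqueness set for $\ell^2$. For $q>2$, Kozma and Olevskii \cite{KO} found individual measures whose coefficients are in $\ell^q$ on one side only. For supporting sets, however, symmetry holds in a wide class of weighted spaces containing $\ell^2$ \cite[Theorem 2.2]{BLM}, and in $c_0$ by Rajchman's theorem. We show that it fails in $\ell^q$, even with a gap between the exponents.

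\begin{thm}\label{large}
For every $2<q<\infty$ there are $r>q$ and a compact set $E\subset\T$ such that:
\begin{enumerate}
\item[(i)] $E$ supports no nontrivial distribution $S$ with $\sum_{n\in\Z}|\wh S(n)|^r<\infty$;
\item[(ii)] $E$ supports a nontrivial measure $\mu$ with $\sum_{n>0}|\wh\mu(n)|^q<\infty$.
\end{enumerate}
\end{thm}

Hence, for $0<q<\infty$, the unilateral and bilateral $\ell^q$ problems for measures have the same uniqueness sets if and only if $q=2$.

Two questions are left open. We do not know how large $r$ may be in Theorem~\ref{large}. Nor do we know the right form of Theorem~\ref{main} for rates $x^{1/2-o(1)}$, where our method meets the gap between the known bounds in Montgomery's power sum problem \cite{An}.

\subsection{Method and organization}

Section~2 translates unilateral decay into an entropy condition. This material is known in substance, and we give direct proofs of the forms we need. Section~3 proves Theorems~\ref{main} and~\ref{lq}. Instead of the arithmetic progressions of \cite{LP}, we remove arcs centred on sets with square root cancellation, in the spirit of Newman \cite{Ne}. Section~4 is independent of the others and proves Theorem~\ref{large}. It rests on probability densities which are close, in the Fourier $\ell^q$-norm, to densities of very small mass.

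\section{Entropy and unilateral decay at a prescribed rate}

Fix a rate $k$ of order $\gamma$, and put
\[
h(t)=tW(1/t)=\inf_{x\ge1}k(x)\bigl(t+k(x)/x\bigr).
\]
Then $h$ is non-decreasing, $h(t)\ge t$, and $h(t)/t$ increases to infinity as $t\downarrow0$. Replacing $x$ by $\lambda^{1/(1-\gamma)}x$ in the definition of $W$ gives
\begin{equation}\label{doubling}
W(\lambda N)\le\lambda^\beta W(N),\qquad\lambda\ge1,\quad\beta=\gamma/(1-\gamma).
\end{equation}
For each integer $j$ with $2^j\ge k(1)$, choose $x_j$ with $k(x_j)=2^j$, and set $t_j=2^j/x_j$. Then $x_{j+1}\ge2^{1/\gamma}x_j$, and
\begin{equation}\label{discrete}
t_{j+1}\le2^{1-1/\gamma}t_j,\qquad h(t)\le\min_j2^j(t+t_j)\le4h(t).
\end{equation}
For the last inequality, compare a given $x$ with the first $x_j\ge x$.

\subsection{From small entropy to decay}

The next proposition is a constructive version of results in \cite{Kh,M2}. For another construction when $k=\log$, see \cite{LM}.

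\begin{prop}\label{exist}
There is $\delta>0$ such that, whenever $\{I\}$ are open arcs with $\sum h(|I|)\le\delta$, the set $E=\T\setminus\bigcup I$ supports a nontrivial bounded function with unilateral decay $k$.
\end{prop}

\begin{proof}
Assign to each $I$ an index $j$ which minimizes $2^j(|I|+t_j)$. Let $U_j$ be the union of the arcs of index $j$, and let $e_j$ be the sum of $|I|+t_j$ over these arcs. Then $\sum2^je_j\le4\delta$. Choose positive integers $c_j\uparrow\infty$ with $c_{j+1}\le c_j+1$ and $\sum c_j^22^je_j\le5\delta$.

For $i\ge j$ put $D_{j,i}=x_i/(2(i-j+1)^2)$. Let $\rho_j$ be the convolution, over all $i\ge j$, of $c_i2^i$ copies of the uniform distribution on $[-1/D_{j,i},1/D_{j,i}]$. By \eqref{discrete}, it is supported in $[-w_j,w_j]$, where
\[
w_j=\sum_{i\ge j}2c_i(i-j+1)^2t_i\lesssim c_jt_j.
\]
Let $\chi_j$ be the convolution of $\rho_j$ with the indicator of $\{\dist(\cdot,U_j)>w_j\}$. Then $0\le\chi_j\le1$, $\chi_j=0$ on $U_j$, and $\chi_j=1$ outside a set $V_j$ with $m(V_j)\lesssim c_je_j$. Putting one derivative on each of $l$ convolution factors, we get
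\[
\|\chi_j^{(l)}\|_\infty\le D_{j,i}^{\,l},\qquad 0\le l\le c_i2^i,\quad i\ge j.
\]
Let $G$ be the outer function with $\log|G|=-\sum c_j2^j1_{V_j}\in L^1$, and set $f=\overline G\prod_j\chi_j$. Then $|f|\le1$ and $f=0$ off $E$. If $\delta$ is small, then $\sum m(V_j)<1$, so $f$ is nontrivial.

Fix $i$, and put $l=c_i2^i$ and $\Pi=\prod_{j\le i}\chi_j$. Since $\sum_{j\le i}D_{j,i}\le x_i$, Leibniz' rule gives $\|\Pi^{(l)}\|_\infty\le x_i^l$. So the part of $\Pi$ with frequencies $\ge x_i$ has $L^2$-norm at most $(2\pi)^{-l}$. The same holds for $\overline G\Pi$, because $|G|\le1$ and $\overline G$ has no positive frequencies. Also $|f-\overline G\Pi|\le e^{-l}$, since the difference vanishes off $\bigcup_{j>i}V_j$. Hence
\[
\sum_{n\ge x_i}|\wh f(n)|^2\le4\exp(-c_i2^{i+1}).
\]
As $k(n)\le2^{i+1}$ for $n\le x_{i+1}$ and $c_i\to\infty$, this proves \eqref{decay} for all $M$.
\end{proof}

\subsection{From decay to finite entropy}

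The converse follows Khrushchev's scheme \cite{Kh}; compare \cite{BM}.

\begin{prop}\label{necess}
Suppose that a nontrivial $\mu\in M(E)$ satisfies \eqref{decay} for some $M>0$. Then there are a Borel set $F\subset E$ of positive measure and numbers $\lambda_i\ge0$ such that
\begin{equation}\label{tails}
\sum_{i\ge0}\lambda_iW(2^i)<\infty,\qquad
T_j:=\sum_{|n|\ge2^j}|\wh{1_F}(n)|^2\lesssim\sum_{i\ge0}\lambda_i\min(1,2^{i-j}).
\end{equation}
\end{prop}

\begin{proof}
For a half-open dyadic arc $I$, call a bounded function $u\ge0$ \emph{admissible} if it vanishes outside $I\setminus E$ and $\int_Ju\le h(|J|)$ for all dyadic $J\subset I$. Let $\Gamma(I)$ be the supremum of $\int u$ over admissible $u$. If $I',I''$ are the halves of $I$, then adding and rescaling admissible functions shows that
\[
\Gamma(I)=\min\bigl(h(|I|),\Gamma(I')+\Gamma(I'')\bigr).
\]
Call $I$ \emph{full} if $\Gamma(I)=h(|I|)$. Arcs disjoint from $E$ are full, as one sees by taking $u$ constant on $I$.

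\medskip\noindent\emph{Step 1: Some arc is not full.}
Suppose otherwise. On each dyadic arc $I$ of length $2^{-l}$ take an admissible $u_I$ of integral $h(2^{-l})/2$. The function $v_l=\sum_Iu_I-W(2^l)/2$ has mean zero on each $I$. For an arbitrary arc $J$, only two end pieces contribute to $\int_Jv_l$. Each is covered by three dyadic arcs no longer than itself. Thus, for every $y>0$,
\[
\int_Jv_l\le6h(|J|)\le6h(y)(1+|J|/y).
\]
For $0<y\le1$, the Poisson kernel at radius $e^{-y}$ is at most $3/y$, has integral $1$, and its superlevel sets are arcs. Integrating over the levels, we find that the Poisson integral of $v_l$ is at most $24W(1/y)$ at this radius.

Let $\eps_l=W(2^l)^{-1/2}$, and let $G_l$ be the outer function of modulus $e^{\eps_lv_l}$ with $G_l(0)=1$. Then $\|G_l\|_{L^\infty(E)}\to0$, and
\[
1+\sum_{n\ge1}|\wh G_l(n)|^2e^{-2ny}\le\exp\bigl(48\eps_lW(1/y)\bigr).
\]
In particular $\wh G_l(n)\to0$ for each $n\ge1$. Now take $y=\eta k(N)/N$ with $\eta=\min(M/8,1/k(1))$, so that $W(1/y)\le(1+1/\eta)k(N)$. For large $l$ we obtain $\sum_{n\le N}|\wh G_l(n)|^2\le e^{Mk(N)/2}$ for all $N\geq1$. Grouping the $n$ by the integer part of $k(n)$, we conclude by dominated convergence that
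\[
\sum_{n\ge1}|\wh G_l(n)|^2e^{-Mk(n)}\to0.
\]
By the F. and M. Riesz theorem, $\mu$ is absolutely continuous. So if $s\in\Z$ satisfies $\sum_{n\ge1}|\wh\mu(n+s)|^2e^{Mk(n)}<\infty$, then
\[
0=\lim_l\int\overline{G_l}\,e^{-2\pi isx}\,d\mu=\lim_l\sum_{n\ge0}\overline{\wh G_l(n)}\,\wh\mu(n+s)=\wh\mu(s).
\]
This applies to all $s\ge0$, and then successively to $s=-1,-2,\dots$. Hence $\mu=0$, a contradiction.

\medskip\noindent\emph{Step 2: The set $F$.}
Let $I_0$ be an arc which is not full. Its maximal full subarcs $J$ cover $I_0\setminus E$. Since $\Gamma$ is additive over the halves of every arc which is not full,
\[
\frac{h(|I_0|)}{|I_0|}\sum_J|J|\le\sum_Jh(|J|)\le\Gamma(I_0)<h(|I_0|).
\]
So $F=I_0\setminus\bigcup J\subset E$ has positive measure. Let $\lambda_i$ be the total length of those arcs, among $I_0$ and the $J$, which have length $2^{-i}$. The first part of \eqref{tails} follows. For $0\le t\le2^{-j}$,
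\[
\|1_F(\cdot+t)-1_F\|_2^2=\|1_F(\cdot+t)-1_F\|_1\le2\sum_i\lambda_i\min(1,2^{i-j}).
\]
Averaging over $t\in[0,2^{-j}]$ and using Parseval's identity gives the second part.
\end{proof}

\section{Sets of uniqueness with optimal entropy}

\subsection{The building blocks}

We use the following consequence of Katz's character sum estimate \cite{Katz}.

\begin{lemma}[Andersson {\cite[Lemma 1]{An}}]\label{flat}
Let $Q$ be a prime power and $B\ge2$ an integer. There is a probability measure $\nu$ on at most $Q$ points of $\T$ with $|\wh\nu(n)|\le(B-1)Q^{-1/2}$ for $0<|n|\le Q^B-2$.
\end{lemma}

The usual bound for random points has an extra logarithmic factor, which would spoil the sharpness of our results.

\begin{prop}\label{construct}
Let $k$ be a rate, let $c>0$, and let $K_j\ge0$ satisfy $\sum_jK_jh(2^{-j})<\infty$. There are compact sets $E$, of measure arbitrarily close to $1$, which support a nontrivial bounded function with unilateral decay $k$ and have the following property. For each nontrivial $\mu\in M(E)$ there is $c_\mu>0$ such that
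\[
S_{2^j}(\mu)\ge c_\mu\sqrt{K_j}\qquad\text{for all large $j$ with }K_j\ge2^{cj}.
\]
\end{prop}

\begin{proof}
Fix an integer $B\ge\max(2,3/c)$ and a large $j_1$. For each $j\ge j_1$ with $K_j\ge2^{cj}$, let $Q_j\in[K_j,2K_j)$ be a power of two, and take $\nu_j$ from Lemma~\ref{flat}. Remove from $\T$ the open arcs of length $2^{-j}$ centred at the atoms of $\nu_j$, and let $E$ be what remains. The removed arcs satisfy
\[
\sum|I|\le\sum h(|I|)\le2\sum_{j\ge j_1}K_jh(2^{-j}).
\]
So for large $j_1$ the measure of $E$ is close to $1$, and Proposition~\ref{exist} applies.

For such $j$ put $N=2^j$. Let $\phi$ be the convolution of $\nu_j$ with the centred triangle function of base $1/N$ and integral $1$. Then $\phi=0$ on $E$, $\wh\phi(0)=1$, and $|\wh\phi(n)|\le|\wh\nu_j(n)|\min(1,N^2/n^2)$. Given $\mu$, choose $n_0$ with $\wh\mu(n_0)\ne0$. Since $\phi\mu=0$, we have $\sum_n\wh\phi(n)\wh\mu(n_0-n)=0$, and therefore
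\[
|\wh\mu(n_0)|\le\frac B{\sqrt{Q_j}}\sum_{n\ne0}\min\Bigl(1,\frac{N^2}{n^2}\Bigr)|\wh\mu(n_0-n)|+\frac{2\|\mu\|N^2}{Q_j^B-2}.
\]
Splitting the sum into blocks of $N$ consecutive integers bounds it by $6S_N(\mu)$. The last term tends to zero, because $Q_j^B\ge N^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\paragraph{Step 1. A Hardy inequality.}
Here $\beta<1$ in \eqref{doubling}. Put $A(N)=a_1+\dots+a_N$. We claim that for every non-negative non-increasing sequence,
\begin{equation}\label{hardy}
\sum_{n\geq1}a_n^2W(n)\asymp\sum_{j\geq0}A(2^j)^2h(2^{-j}).
\end{equation}
Indeed, the left side is comparable to $\sum d_i^2$, where $d_i=2^{i/2}a_{2^i}W(2^i)^{1/2}$. From $2^ja_{2^j}\le A(2^j)\le\sum_{i\le j}2^ia_{2^i}$ and \eqref{doubling} we get
\[
d_j\le A(2^j)h(2^{-j})^{1/2}\le\sum_{i\le j}2^{-(j-i)(1-\beta)/2}d_i.
\]
Young's inequality now gives \eqref{hardy}.

\paragraph{Step 2. Sufficiency.}
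Assume \eqref{crit}. Choose $\omega_j\to\infty$ with $\sum\omega_jA(2^j)^2h(2^{-j})<\infty$. Since $h(2^{-j})\lesssim2^{-j(1-\beta)}$, Proposition~\ref{construct} applies with $c=(1-\beta)/2$ and $K_j=\omega_jA(2^j)^2+2^{cj}$. It gives (ii). For $2^j\le N<2^{j+1}$ and $j$ large it also gives
\[
\frac{S_N(\mu)}{A(N)}\ge\frac{S_{2^j}(\mu)}{2A(2^j)}\ge\frac{c_\mu}2\sqrt{\omega_j},
\]
which is (i).

\paragraph{Step 3. Necessity.}
Suppose that $E$ supports a nontrivial measure with unilateral decay $k$, and take $F$ from Proposition~\ref{necess}. Summation by parts, \eqref{tails} and \eqref{doubling} yield
\begin{equation}\label{indicator}
\begin{split}
\sum_n|\wh{1_F}(n)|^2W(|n|)&\le W(1)+\sum_{j\geq0}\bigl(W(2^{j+1})-W(2^j)\bigr)T_j\\
&\lesssim1+\sum_i\lambda_iW(2^i)<\infty.
\end{split}
\end{equation}
As $W$ is non-decreasing and doubling, the decreasing rearrangement of $|\wh{1_F}|$ satisfies \eqref{crit}. By \eqref{hardy}, $\sum_jS_{2^j}(1_F)^2h(2^{-j})<\infty$. If (i) holds, then $A(2^j)\le S_{2^j}(1_F)$ for large $j$. Using \eqref{hardy} once more, we obtain \eqref{crit}.\qed

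\subsection{Orlicz classes and weighted spaces}\label{conseq}

Here we take $k=\log$.

\begin{proof}[Proof of Corollary~\ref{orlicz}]
Suppose that $\Psi(t)\lesssim t^2\log(1/t)$ near $0$. Then \eqref{indicator} gives $\sum\Psi(|\wh{1_F}(n)|)<\infty$, as one sees by treating separately the $n$ with $|\wh{1_F}(n)|\le1/|n|$. So the condition is necessary.

Conversely, choose $1/e>u_1>u_2>\dots$ such that $v_j=u_j^2\log(1/u_j)$ satisfies $v_j\le2^{-j}$ and $\Psi(u_j)\ge2^jv_j$. Let the non-increasing sequence $\{a_n\}$ take the value $u_j$ exactly $\lfloor2^{-j}/v_j\rfloor$ times. Then $\sum\Psi(a_n)=\infty$ and $\sum a_n^2\log(1/a_n)\le1$. In particular $na_n^2\le1$, so $\log n\le2\log(1/a_n)$ and \eqref{crit} holds.

Take $E$ from Theorem~\ref{main}, and suppose that a nontrivial $\mu\in M(E)$ has $\sum\Psi(|\wh\mu(n)|)<\infty$. By (i), there is $\eps>0$ with $\sum_{n\le N}\min(a_n,\eps)\le S_N(\mu)$ for all $N$. The Tomi\'c--Weyl inequality for increasing convex functions gives
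\[
\sum_{n\geq1}\Psi(\min(a_n,\eps))\le\sum_{n\in\Z}\Psi(|\wh\mu(n)|)<\infty,
\]
a contradiction.
\end{proof}

The choice $\Psi(t)=t^2\log^2(1/t)$ near $0$ gives the theorem of \cite{LP}. To recover that of \cite{BLM}, take $n_j\ge2^j$ with $\Omega(n_j)\ge2^j\log n_j$, and put $N_j=n_j^2$ and $R_j=n_j+N_j/\Omega(n_j)$. The sequence $a_n=\sup\{\sqrt{R_j}/N_j:N_j\ge n\}$ satisfies \eqref{crit}, and $A(N_j)\ge\sqrt{R_j}$. But if $\sum|\wh\mu(n)|^2\Omega(|n|)<\infty$, then $S_{N_j}(\mu)\lesssim\sqrt{R_j}$ by Cauchy--Schwarz, which (i) excludes.

\subsection{Proof of Theorem~\ref{lq}}

Put $s=q/(2-q)>1$ and $d_j=2^jW(2^j)^{-s}$.

\paragraph{Step 1. Reformulating the condition.}
We show that \eqref{series} is equivalent to $\sum d_j=\infty$, that is, to $\int_1^\infty W^{-s}=\infty$. By \eqref{discrete},
\[
W(N)^{-s}\lesssim\sum_i2^{-is}(1+Nt_i)^{-s},
\]
while $W\le2^{i+1}$ on the interval $[1/t_{i-1},1/t_i]$, whose length is comparable to $1/t_i$. Hence the integral diverges if and only if $\sum2^{-is}/t_i=\sum x_i2^{-i(s+1)}$ does. This is \eqref{series}, since $s+1=2/(2-q)$ and $k\asymp2^i$ on $[x_{i-1},x_i]$, an interval of length comparable to $x_i$.

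\paragraph{Step 2. Necessity.}
Let $\sum d_j<\infty$, let $E$ support a nontrivial measure with unilateral decay $k$, and take $F$ from Proposition~\ref{necess}. We use H\"older's inequality on dyadic blocks, then \eqref{tails} with $1<q<2$, and then H\"older's inequality again:
\[
\sum_{n\ne0}|\wh{1_F}(n)|^q\lesssim\sum_j2^{j(1-\frac q2)}T_j^{\frac q2}\lesssim\sum_i2^{i(1-\frac q2)}\lambda_i^{\frac q2}\le\Bigl(\sum_i\lambda_iW(2^i)\Bigr)^{\frac q2}\Bigl(\sum_id_i\Bigr)^{1-\frac q2}.
\]
The right side is finite, so $E$ is not a uniqueness set for $\ell^q$.

\paragraph{Step 3. Sufficiency.}
Let $\sum d_j=\infty$. By the converse of H\"older's inequality, there is a summable sequence $b_j\ge0$ with $\sum b_j^{q/2}d_j^{1-q/2}=\infty$. For $K_j=b_j/h(2^{-j})$ this reads
\begin{equation}\label{K}
\sum_jK_jh(2^{-j})<\infty,\qquad\sum_j2^{j(1-q)}K_j^{q/2}=\infty.
\end{equation}
Apply Proposition~\ref{construct} with any $0<c\le1-1/q$. The indices with $K_j<2^{cj}$ contribute a finite amount to the second series. So for every nontrivial $\mu\in M(E)$, the classical Hardy inequality gives
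\[
\sum_n|\wh\mu(n)|^q\gtrsim\sum_N\Bigl(\frac{S_N(\mu)}N\Bigr)^q\gtrsim\sum_j2^{j(1-q)}S_{2^j}(\mu)^q=\infty.
\]
For the last assertion, take $3/2\le q_i\uparrow2$ and a sequence satisfying \eqref{K} for each $q_i$. A combination of these sequences with small positive coefficients satisfies \eqref{K} for all $q_i$ at once, and we use it with $c=1/3$.\qed

\section{Sets of uniqueness in $\ell^q$ for $q>2$}

Fix $q>2$ and put $p=q'$, where a prime denotes the conjugate exponent. For a function $u$ on $\T^d$ let $\|u\|_{A_r}=\|\wh u\|_{\ell^r(\Z^d)}$. These norms are multiplicative on tensor products. For $\xi\in\Z^d$, write $\xi\ge0$ if $\xi=0$ or the last nonzero coordinate of $\xi$ is positive, and set
\[
\|u\|_+=\Bigl(\sum_{\xi\ge0}|\wh u(\xi)|^q\Bigr)^{1/q}.
\]
We say that an identity holds \emph{near} a set if it holds in a neighbourhood of that set.

We use the standard \emph{transference} of a smooth $u$ on $\T^d$ to the function $u(Mx,M^2x,\dots,M^dx)$ on $\T$. As the integer $M$ tends to infinity, its mean, its $L^1$- and $A_r$-norms and its seminorm $\|\cdot\|_+$ converge to those of $u$. Indeed, on a finite subset of $\Z^d$ the map $\xi\mapsto\sum\xi_jM^j$ is eventually injective and preserves signs. It remains to approximate $u$ in $A_1$, and $|u|$ uniformly, by trigonometric polynomials.

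\subsection{The building blocks}

The idea of confining Riesz products to level sets of their first order part comes from Lev and Olevskii \cite{LO}. We need a different scaling, and a test function of nearly optimal norm.

\begin{lemma}\label{riesz}
Let $\delta,\eta\in(0,1)$. For all large $H$ there are smooth functions $\sigma,\tau\ge0$ and $F$ on $\T$ such that $\int\sigma=1$, $\int\tau=\eta$, $|F-1|<\delta$ on $\supp\sigma$, and
\[
\|\sigma\|_{A_q}<2H,\qquad\|\sigma-\tau\|_{A_q}<\delta H,\qquad\|F\|_{A_p}<2/H.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Two Riesz products.}
Write $H=e^{\Lambda/q}$. For large $N$, define $s>0$ by $2Ns^q=\Lambda$. On $\T^N$ put $c_j=\cos2\pi\theta_j$ and
\[
R_x=\prod_{j=1}^N(1+2xsc_j),\qquad X=\frac1{Ns}\sum_{j=1}^Nc_j,\qquad F=e^{-\Lambda}\prod_{j=1}^N(1+2s^{q-1}c_j).
\]
Since $(1+2s^q)^N\le e^\Lambda$ and $(q-1)p=q$, we have $\|R_1\|_{A_q}\le H$ and $\|F\|_{A_p}\le1/H$. As $N\to\infty$,
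\begin{equation}\label{logF}
\log F=\Lambda(X-1)+O(s^{q-2})\quad\text{uniformly on }\T^N.
\end{equation}
Let $x=\eta^{-1/\Lambda}$ and $\tau=\eta R_x$, which is positive for large $N$. If $Z$ is a Poisson variable of mean $\Lambda$, then
\[
\|R_1-\tau\|_{A_q}^q=\sum_l\binom Nl(2s^q)^l|1-\eta x^l|^q\le H^q\,\mathbb E\,|1-\eta^{1-Z/\Lambda}|^q.
\]
As $\Lambda\to\infty$, $Z/\Lambda$ tends to $1$ in probability and each of its exponential moments stays bounded. So for large $H$ we have $\|R_1-\tau\|_{A_q}\le\delta H/2$, for all $N$. We now fix $H$.

\medskip\noindent\emph{Step 2: Localization.}
We claim that for $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$,
\begin{equation}\label{cut}
\|\chi(X-1)R_1-R_1\|_{A_q}\to0,\qquad N\to\infty.
\end{equation}
By Fourier inversion and dominated convergence, it suffices to show that $\|e^{it(X-1)}R_1-R_1\|_{A_q}$ is bounded uniformly in $t\in\mathbb R$ and large $N$, and tends to zero for fixed $t$. We have $e^{it(X-1)}R_1=u^{\otimes N}$, where
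\[
u=e^{i\lambda(c-s)}(1+2sc),\qquad c=\cos2\pi\theta,\qquad\lambda=t/(Ns).
\]
The function $u$ is even, $\|u\|_1=1$ and $\|u\|_2^2=1+2s^2$. With $y=1-|\wh u(0)|^2\in[0,1]$, convexity gives
\[
\|u\|_{A_q}^q\le(1-y)^{\frac q2}+2\Bigl(\frac{y+2s^2}2\Bigr)^{\frac q2}\le(1-y)^{\frac q2}+y^{\frac q2}+(2s^2)^{\frac q2}\le1+2^{\frac q2}s^q.
\]
Since $Ns^q$ is constant, the uniform bound follows.

Now fix $t$. As $\int(c-s)(1+2sc)=0$, we have $\wh u(0)=1+O(\lambda^2)$. Moreover $N\lambda^2=O(s^{q-2})$, so $\wh u(0)^N\to1$. Write $u/\wh u(0)=1+v+w$ with $v=2sc$. Then $w$ has mean zero and $\|w\|_{A_q}\le\|w\|_2=O(|\lambda|)=o(s)$. Terms which depend on different sets of variables have disjoint spectra, so for large $N$
\begin{align*}
\|(1+v+w)^{\otimes N}-(1+v)^{\otimes N}\|_{A_q}^q&=\sum_{l\ge1}\binom Nl\|(v+w)^{\otimes l}-v^{\otimes l}\|_{A_q}^q\\
&\le\Bigl(\frac{\|w\|_{A_q}}{2s}\Bigr)^q\sum_{l\ge1}\frac{l^q(2^{q-1}\Lambda)^l}{l!}.
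\end{align*}
This tends to zero, which proves \eqref{cut}.

Finally, take $\chi\ge0$ with small support, and put $\sigma=\chi(X-1)R_1$. By \eqref{logF}, $|F-1|<\delta$ on $\supp\sigma$ for large $N$. By \eqref{cut}, the norm estimates hold and $\int\sigma\to1$. Transfer to $\T$ and normalize the two integrals.
\end{proof}

Next we thin out the supports by random sampling. This makes the test function exact and provides cut-off functions of small norm.

\begin{lemma}\label{thin}
There is $C_0=C_0(q)\ge1$ with the following property. Given $\delta,\eta\in(0,1)$, for all large $H$ there are smooth functions $\sigma,\tau\ge0$ and $\Phi,\kappa_0,\kappa_1$ on $\T$ such that:
\begin{enumerate}
\item[(a)] $\int\sigma=1$, $\int\tau=\eta$, $\|\tau\|_{A_q}\le C_0H$ and $\|\sigma-\tau\|_{A_q}\le C_0\delta H$;
\item[(b)] $\Phi=1$ near $\supp\sigma$, $\kappa_0=0$ near $\supp\tau$, and $\kappa_0+\kappa_1=1$ near both supports;
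\item[(c)] $\|\Phi\|_{A_p}<C_0/H$, $\|\kappa_0\|_{A_p}<C_0/(\delta H)$ and $\|\kappa_1\|_{A_p}<C_0\eta/(\delta H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants depend only on $q$. Let $g$ be a smooth probability density and $\lambda>0$. For large $M$ put $K=\lceil M^{2/q}\lambda^{-2}\rceil$, and let $\nu$ be the empirical measure of $K$ independent points with density $g$. The Marcinkiewicz--Zygmund inequality gives $\mathbb E|\wh\nu(n)-\wh g(n)|^q\lesssim K^{-q/2}$. Let $\psi_M\le M$ be a smooth probability density supported in $[-1/M,1/M]$. Then $\|\psi_M\|_{A_q}^q\le\|\psi_M\|_2^2\le M$, and $g*\psi_M\to g$ in $A_q$. So for large $M$ there is a choice of points in $\supp g$ with
\[
\|\nu*\psi_M-g\|_{A_q}\lesssim\lambda.
\]
Suppose that $u$ is smooth, is supported within distance $4/M$ of these points, and satisfies $|u|+|u'|/M\le b$. H\"older's inequality with the weight $1+|n|/M$ gives
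\begin{equation}\label{cheap}
\|u\|_{A_p}\lesssim M^{\frac12-\frac1q}\bigl(\|u\|_2+\|u'\|_2/M\bigr)\lesssim bK^{\frac12}M^{-\frac1q}\lesssim b/\lambda.
\end{equation}

Take $\sigma,\tau,F$ from Lemma~\ref{riesz}. Using one large $M$, make the replacement $g\mapsto\nu*\psi_M$ for $g=\sigma$ with $\lambda=\delta H$, and for $g=\tau/\eta$ with $\lambda=\delta H/\eta$. The new functions satisfy (a). Let $\kappa$ and $\kappa_1$ be smooth cut-offs for the first and the second set of points. They take values in $[0,1]$, equal $1$ within distance $2/M$, vanish beyond distance $4/M$, and have derivatives $O(M)$. Put
\[
\kappa_0=\kappa(1-\kappa_1),\qquad\Phi=F+(1-F)\kappa.
\]
Then (b) holds. For large $M$, \eqref{cheap} applies to $\kappa_0$ and $\kappa_1$ with $b\lesssim1$, and to $(1-F)\kappa$ with $b\lesssim\delta$. This gives (c).
\end{proof}

The last block is the source of the asymmetry. It moves the positive frequencies of a function from one arc to another. Fix disjoint closed arcs $I_1,I_2$ of positive length.

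\begin{lemma}\label{move}
For $\delta\in(0,1)$ there is $C_1$ such that for every $n\ge1$ there are a smooth probability density $a$ supported in $I_1$ and a smooth function $b$ supported in $I_2$ with
\[
\|a\|_2\le C_1,\qquad\|b\|_2\le C_1^n,\qquad\|a-b\|_+\le C_1\delta^n.
\]
\end{lemma}

\begin{proof}
Fix a smooth probability density $a_0$ supported in the interior of $I_1$. Let $a$ be its convolution with $n$ uniform distributions on $[-c/n,c/n]$, where $c>0$ is small. There is an integer $D$, independent of $n$, with $|\wh a(l)|\le\delta^n|\wh a_0(l)|$ for $l\ge Dn$. Put $a_1=\sum_{l<Dn}\wh a(l)z^l$, where $z=e^{2\pi ix}$.

By Runge's theorem there is a polynomial $P$ in $\bar z$, divisible by $\bar z^D$, with $|1-P|\le\delta/8$ off $I_2$. The polynomial
\[
Q=\sum_{l=n}^{2n}\binom{2n}lP^l(1-P)^{2n-l}
\]
is divisible by $\bar z^{Dn}$. It satisfies $|Q|\le C^n$ on $\T$ and $|1-Q|\le4^n2^n(\delta/8)^n=\delta^n$ off $I_2$. Let $b=(a-a_1Q)1_{I_2}$. Since $a_1Q$ has only negative frequencies,
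\[
\|a-b\|_+\le\|a-b-a_1Q\|_2=\|a-a_1Q\|_{L^2(\T\setminus I_2)}\le2\delta^n\|a_0\|_2.
\]
It remains to approximate $b$ in $L^2$ by smooth functions supported in $I_2$.
\end{proof}

\subsection{An approximation scheme}

\begin{prop}\label{scheme}
There is $r>q$ such that for every $\eps>0$ there are smooth functions $g,\phi$ on $\T$ with
\[
\|g\|_1<1+\eps,\qquad\|g-1\|_+<\eps,\qquad\|\phi\|_{A_{r'}}<\eps,\qquad\phi=1\text{ near }\supp g.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Constants.}
Let $\delta=1/(16C_0^4)$, and take $C_1$ from Lemma~\ref{move}. Choose $\eta>0$ with $16\eta C_1\le1$ and $4\eta\le\delta^2$. Apply Lemma~\ref{thin} with some $H\ge2C_0$, and put $Y=(H/C_0)^2$. Fix $r>q$ so close to $q$ that the strict inequalities (c) hold with $r'$ in place of $p$, and
\begin{equation}\label{r}
(Y/2)^{(1-2/r)/(1-2/q)}<Y.
\end{equation}
From now on $n\to\infty$, and implied constants do not depend on $n$.

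\medskip\noindent\emph{Step 2: Tensor powers.}
Expand $\sigma^{\otimes2n}=(\tau+(\sigma-\tau))^{\otimes2n}=T+R$, where $T$ collects the terms with at least $n$ factors $\tau$. By (a),
\[
\|T\|_1\le(8\eta)^n,\qquad\|T\|_{A_q}\le(4C_0^2H^2)^n,\qquad\|R\|_{A_q}\le(4\delta C_0^2H^2)^n=(Y/4)^n.
\]
With $a,b$ from Lemma~\ref{move}, define on $\T^{2n+1}$
\[
G=\sigma^{\otimes2n}\otimes a-T\otimes b=R\otimes a+T\otimes(a-b).
\]
The first expression shows that $G$ is within $2^{-n}$ of a probability density in $L^1$. Since $\xi\ge0$ forces the last coordinate of $\xi$ to be non-negative, the second gives
\[
\|G\|_+\le\|R\|_{A_q}\|a\|_2+\|T\|_{A_q}\|a-b\|_+\lesssim(Y/4)^n.
\]

Let $\Theta$ be the sum of $\kappa_{e_1}\otimes\dots\otimes\kappa_{e_{2n}}$ over those $e\in\{0,1\}^{2n}$ which have at least $n$ ones. A point of $\supp T$ has all its coordinates in $\supp\sigma\cup\supp\tau$, and at least $n$ of them in $\supp\tau$. Near such a point, (b) shows that the sum over all $e$ equals $1$ and that the omitted terms vanish. So $\Theta=1$ near $\supp T$. By (c),
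\[
\|\Theta\|_{A_{r'}}\le(4\eta/\delta^2)^nY^{-n}\le Y^{-n},\qquad\|\Phi^{\otimes2n}\|_{A_{r'}}\le Y^{-n}.
\]
Fix a smooth $\psi$ equal to $1$ near $I_1$ and to $0$ near $I_2$. Then
\[
V=\Phi^{\otimes2n}\otimes\psi+\Theta\otimes(1-\psi)
\]
equals $1$ near $\supp G$, and $\|V\|_{A_{r'}}\lesssim Y^{-n}$.

\medskip\noindent\emph{Step 3: Balancing the two norms.}
Divide $\T$ into $L=\lceil(Y/2)^{n/(1-2/q)}\rceil$ equal arcs. Convolving their indicators with one narrow smooth probability density gives a partition of unity $\chi_1,\dots,\chi_L$. If the density is narrow enough, there are smooth functions $0\le\omega_i\le1$ such that $\chi_i=1$ near $\supp\omega_i$ and $\|1-\sum\omega_i\|_2\le1/n$. The Hausdorff--Young inequality and the bound $|\wh\chi_i(l)|\le\min(1/L,1/|l|)$ give
\[
\|\omega_i\|_{A_q}\le L^{-1/p},\qquad\|\chi_i\|_{A_{r'}}\lesssim L^{-1/r}.
\]
For $(x,y_1,\dots,y_L)\in\T\times(\T^{2n+1})^L$ put
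\[
g=\sum_i\omega_i(x)G(y_i),\qquad\phi=\sum_i\chi_i(x)V(y_i).
\]
Then $\|g\|_1\le1+2^{-n}$ and $\phi=1$ near $\supp g$. Once the means of $G$ and $V$ are subtracted, the $L$ summands have disjoint spectra. Hence
\begin{align*}
\|g-1\|_+&\le\Bigl\|\wh G(0)\sum_i\omega_i-1\Bigr\|_2+L^{-(1-2/q)}\|G\|_+\lesssim\frac1n+2^{-n},\\
\|\phi\|_{A_{r'}}&\lesssim(1+L^{1-2/r})\,Y^{-n}.
\end{align*}
The last quantity tends to zero by \eqref{r}. Take $n$ large and transfer to $\T$.
\end{proof}

\subsection{Proof of Theorem~\ref{large}}

Let $r$ be as in Proposition~\ref{scheme}, and put $f_0=1$. Given a smooth $f_{j-1}$, take $g_j,\phi_j$ from that proposition with $\eps_j=2^{-j-2}/(1+\|f_{j-1}\|_{A_1})$. Set
\[
f_j(x)=f_{j-1}(x)g_j(N_jx).
\]
Splitting $g_j-1$ into its non-negative and its negative frequencies gives
\[
\|f_j-f_{j-1}\|_+\le\eps_j\|f_{j-1}\|_{A_1}+\|g_j\|_{A_q}\sum_{l\ge N_j}|\wh f_{j-1}(l)|.
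\]
Also, $\|f_j\|_1\to\|f_{j-1}\|_1\|g_j\|_1$ as $N_j\to\infty$, by Fej\'er's lemma. We may therefore choose the integer $N_j$ so large that
\[
\|f_j-f_{j-1}\|_+\le2^{-j-1},\qquad\|f_j\|_1\le(1+2^{-j})\|f_{j-1}\|_1.
\]
The measures $f_j\,dm$ are bounded in norm. Let $\mu$ be a weak-star cluster point. It is supported on
\[
E=\bigcap_j\{x\in\T:N_jx\in\supp g_j\},
\]
and $\|\mu-m\|_+\le1/2$ by Fatou's lemma. Thus $\wh\mu(0)\ne0$, and (ii) holds.

Finally, let $S$ be a distribution supported on $E$ with $\wh S\in\ell^r$. The smooth function $\phi_j(N_jx)$ equals $1$ near $E$, so multiplication by it leaves $S$ unchanged. H\"older's inequality gives $|\wh S(l)|\le\eps_j\|\wh S\|_{\ell^r}$ for all $l$ and $j$. Hence $S=0$, which proves (i).\qed

\end{document}
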